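\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\Ah}{\hat{\mathbf A}}
\newcommand{\ind}{\mathrm{index}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}

\title{Equivariant Dirac classes and the Borel construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a countable group $G$ act properly and cocompactly on a manifold $M$ of even dimension, and let $D$ be an invariant Dirac operator. By a theorem of L\"uck, $[D]\in K_0^G(M)\otimes\C$ has one component for each conjugacy class of finite cyclic subgroups. Bunke identified these components with the fixed point forms of $D$. We give a short proof of his theorem which uses no index theory on orbifolds. The second and third sections set up the fixed point classes of geometric cycles. In the fourth section a Borel construction reduces the theorem to the classical fixed point formula for a finite cyclic group. The last section relates assembly to the orbifold index and obtains the orbifold index formula as a corollary.
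\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $G$ is a countable discrete group acting properly, cocompactly and isometrically on a Riemannian manifold $M$ of even dimension $n$. No orientation is assumed, and the action need not be effective. The Dirac operator $D$ of a graded equivariant Dirac bundle $F\to M$ has a class
$$[D]\in K_0^G(M):=KK^G(C_0(M),\C)\ .$$
L\"uck's Chern character \cite{L1,L2} splits the complexification of this class into components $[D](C)$, indexed by the conjugacy classes of finite cyclic subgroups $C\subseteq G$. Bunke proved in \cite[Thm.~4.3]{Bu} that
\begin{equation}\label{goal}
[D](C)=[\hat U]\ ,
\end{equation}
where $\hat U$ assigns to a generator $g$ of $C$ the Atiyah--Segal--Singer form on $M^g$. We reprove this as Theorem \ref{main}.

The argument in \cite{Bu} detects $[D]$ by its index pairings with $G$-vector bundles. The pairing is identified, through the assembly map, with an index on the orbifold $G\bs M$, and this index is computed by the heat equation. The theorems of L\"uck and Oliver \cite{LO1,LO2} then show that there are enough bundles, after their Chern character has been compared with Chern--Weil forms.

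Our proof of (\ref{goal}) needs none of these steps. Let $g$ generate $C$, and let $Z$ be its centralizer. We multiply by a manifold $\tilde B$ on which $G$ acts freely and divide by $Z$. The quotient $\tilde B\times_ZM$ is a \emph{smooth manifold}. The finite group $C$ still acts on it, through the second factor, with fixed point set $\tilde B\times_ZM^g$. The classical fixed point formula for this action shows that the homology classes of the fixed point forms of a cycle depend only on its $K$-homology class (Proposition \ref{inv}). It therefore suffices to check (\ref{goal}) on L\"uck's generators. There each group element fixes a component either pointwise or nowhere, and the check is immediate (Lemma \ref{gens}).

Besides L\"uck's theorem, which is needed to state (\ref{goal}), we quote the fixed point formula on closed manifolds, Segal's localization theorem, Serre's calculation of rational stable homotopy, and the standard functorial properties of Dirac classes. These are stated where they are used.

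The last section treats the other principal results of \cite{Bu}. Theorem \ref{orbi} is the equality of the assembled index and the orbifold index, \cite[Thm.~2.2]{Bu}. We replace the connection argument given there by an identity for the wave group. Passing to a properly supported operator, as we do, is a standard device; see \cite[Thm.~4.13]{WW} for another treatment of the trivial representation. The index formula \cite[Thm.~2.3]{Bu}, a form of Kawasaki's theorem \cite{Kaw}, then follows from (\ref{goal}).

The closest relative of our method is the work of Edidin and Graham on Riemann--Roch for algebraic quotients \cite{EG1,EG2}, surveyed in \cite{Ed}. They also combine finite-dimensional approximations of the Borel construction with localization at a group element. The idea of defining a Chern character on cycles by fixed point data is due to Baum and Connes \cite{BC}. It is carried out for $Spin^c$-cycles in \cite{CWW}, by means of deformation groupoids and cyclic homology. Stable homotopy already underlies the construction in \cite{L1}.

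\section{Dirac operators}

\subsection{$K$-homology classes}\label{khom}

Homology and cohomology have complex coefficients, and a subscript $\C$ denotes complexification. For a countable group $\Gamma$, the groups $K_0^\Gamma(Y):=KK^\Gamma(C_0(Y),\C)$ are covariant for proper $\Gamma$-maps.

By a \emph{Dirac $\Gamma$-manifold} we mean an even-dimensional proper $\Gamma$-manifold $Y$, not necessarily cocompact, with a complete invariant metric and a graded equivariant Dirac bundle. Its class $[D_Y]\in K_0^\Gamma(Y)$ is defined by the operator $D_Y(1+D_Y^2)^{-1/2}$. For any $\varepsilon>0$ we may use $\psi(D_Y)$ instead, where
\begin{equation}\label{psi}
\psi(x):=\frac2\pi\int_0^\varepsilon\frac{\sin(tx)}{t}\,dt\ ,
\end{equation}
because $\psi(x)-x(1+x^2)^{-1/2}$ vanishes at infinity. By finite propagation speed, $\psi(D_Y)$ enlarges supports by at most $\varepsilon$.

We use three standard operations (see \cite{Kas} and \cite[Ch.~9, 10]{HR}). Each of them is natural for proper equivariant maps and takes Dirac classes to Dirac classes.
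\begin{enumerate}
\item \emph{Restriction} of the action along a homomorphism with finite kernel.
\item The \emph{exterior product}, for which $[D_Y]\times[D_{Y'}]=[D_{Y\times Y'}]$.
\item The \emph{induction isomorphism} $K_0^\Gamma(Y)\cong K_0^{\Gamma'}(\Gamma'\times_\Gamma Y)$ along a homomorphism $\Gamma\to\Gamma'$ whose kernel acts freely on $Y$. It sends $[D_Y]$ to the class of the induced Dirac bundle.
\end{enumerate}
For an inclusion, induction takes a direct sum of copies of the operator. For a surjection, its inverse cuts the operator into pieces on evenly covered open sets and lifts the pieces, which preserves the principal symbol. Products and induction are also the operations from which L\"uck's Chern character is built.

\subsection{The fixed point formula}

Let $g$ be an automorphism of finite order of a Dirac manifold $Y$ with Dirac bundle $F$, and let $N$ be the normal bundle of $Y^g$. We write
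$$\hat U_Y(g):=T_N\left(\frac{\Ah(Y^g)\,\ch(g,F/S)}{\det^{1/2}(1-g^N\exp(-R^N/2\pi i))}\right)$$
for the fixed point form of \cite[Sec.~6.4]{BGV} and \cite[Sec.~2.7]{Bu}. Here $T_N$ is the normal Berezin integral, and the numerical constants of the fixed point formula are included in the relative Chern character $\ch(g,F/S)$. This is a closed even form on $Y^g$ with values in the orientation bundle. It is locally determined and natural under isomorphisms.

If $Y$ is a point, then $\hat U_Y(g)$ is the supertrace of $g$. If $X$ is an even-dimensional spin manifold, with $g$ acting trivially on $X$ and on its spinor bundle, then
\begin{equation}\label{mult}
\hat U_{X\times Y}(g)=\Ah(X)\wedge\hat U_Y(g)\ ,
\end{equation}
since $N$ and $F/S$ are pulled back from $Y$.

Let $C=\langle g\rangle$ be a finite cyclic group. The theorem of Atiyah, Segal and Singer \cite{AS}, \cite[Thm.~6.16]{BGV} states that
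\begin{equation}\label{ass}
\langle\theta,[D_Q]\rangle(g)=\int_{Q^g}\hat U_Q(g)\wedge\ch(g,\theta)
\end{equation}
for every closed Dirac $C$-manifold $Q$ and $\theta\in K^0_C(Q)_\C$. On the left, the index pairing takes values in $R(C)_\C$, which we identify with the ring of functions on $C$. On the right, $\ch(g,\cdot)$ is restriction to $K_C^0(Q^g)=K^0(Q^g)\otimes R(C)$, followed by the ordinary Chern character and evaluation at $g$.

As in \cite{Bu}, we need no orientation. Indeed, a $d$-dimensional component of $Q^g$ contributes the constant term of a local expansion in the powers $t^{j-d/2}$, $j=0,1,\dots$ \cite[Sec.~1.8]{Gi}. For odd $d$ there is no such term, and $\hat U_Q(g)$ is zero. For even $d$ the map $g$ preserves local orientations, and the calculation in \cite{BGV} applies.

For non-compact $Q$ we let $K_C^0(Q)$ denote $K$-theory with compact supports. We write $\delta_g\in R(C)_\C$ for the characteristic function of $\{g\}$.

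\begin{lem}\label{open}
For every Dirac $C$-manifold $Q$, formula (\ref{ass}) holds and the map $\ch(g,\cdot):K_C^0(Q)_\C\to H_c^{ev}(Q^g)$ is surjective.
\end{lem}
\begin{proof}
The class $\theta$ is extended by zero from a relatively compact invariant open set $O$. Both sides of (\ref{ass}) depend only on the data near $\bar O$. For the left side this is seen by using (\ref{psi}) with small $\varepsilon$. We may thus replace $Q$ by the double of a compact invariant neighbourhood of $\bar O$ with smooth boundary. The Dirac bundle extends equivariantly in the usual way: take product data near the boundary, reverse the grading and the Clifford multiplication on the second copy, and glue by Clifford multiplication with the unit normal. This reduces the formula to the closed case.

Every class in $H_c^{ev}(Q^g)$ is $\ch(\xi)$ for some $\xi\in K^0(Q^g)_\C$. The localization theorem \cite[Prop.~4.1]{Seg} says that restriction $\delta_gK_C^0(Q)_\C\to\delta_gK_C^0(Q^g)_\C$ is bijective. Hence $\xi\otimes\delta_g$ extends to $Q$.
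\end{proof}

\section{Cycles and the Chern character}

\subsection{Fixed point classes}

Whenever an element $g\in G$ of finite order is given, we put $C:=\langle g\rangle$ and $Z:=Z_G(g)$.

A \emph{cycle} $z=(P,f)$ consists of a cocompact Dirac $G$-manifold $P$ and a smooth $G$-map $f:P\to M$. Such a map is proper, and we set $[z]:=f_*[D_P]\in K_0^G(M)_\C$.

Only finitely many elements of $G$ have a fixed point in a given compact subset of $P$. Therefore $P^g$ is empty for almost all conjugacy classes, and $Z\bs P^g$ is compact. Choose $\kappa\in C_c^\infty(P^g)$ whose $Z$-translates sum to $1$. The integral of a $Z$-invariant density $\mu$ is
\begin{equation}\label{int}
\int_{Z\bs P^g}\mu:=|C|\int_{P^g}\kappa\mu\ .
\end{equation}
This is the orbifold integral for the action of $Z/C$. It is the ordinary integral over the quotient if $Z/C$ acts freely. Recall also that invariant forms compute the cohomology of the quotient of a proper action.

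\begin{ddd}
The fixed point class $u_g(z)\in H_{ev}(Z\bs M^g)$ is given by
$$\langle\omega,u_g(z)\rangle:=\int_{Z\bs P^g}\hat U_P(g)\wedge f^*\omega$$
for closed forms $\omega\in\Omega^{ev}(M^g)^Z$. We put $[\hat U(g)]:=u_g(M,\id)$.
\end{ddd}

We extend $[z]$ and $u_g(z)$ linearly to formal complex linear combinations of cycles.

\subsection{L\"uck's generators}

We recall the map
$$\ch_C^M:H_{ev}(Z\bs M^C)\otimes R(C)_\C\to K_0^G(M)_\C$$
in the form used in \cite[Sec.~3.4]{Bu}. Given $a\otimes\phi$, transport $a$ through the isomorphisms
$$H_{ev}(Z\bs M^C)\cong H_{ev}(EG\times_ZM^C)\cong K_0(EG\times_ZM^C)_\C\cong K_0^Z(EG\times M^C)_\C\ .$$
The second is the inverse of the ordinary Chern character, and the $K$-homology of these infinite complexes is the colimit over cocompact subcomplexes. Multiply by $\phi\in K_0^C(*)_\C$, induce along the multiplication $Z\times C\to G$, and push forward along $[k,e,x]\mapsto kx$.

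Let $\gen(C)$ be the set of generators of $C$, and let $\C(\gen(C))$ be the span of the $\delta_g$ with $g\in\gen(C)$. Put $W_G(C):=N_G(C)/Z_G(C)$. L\"uck's theorem \cite[Thm.~0.7]{L2} states that the maps $\ch_C^M$ induce an isomorphism
\begin{equation}\label{lueck}
\bigoplus_{(C)}H_{ev}(Z_G(C)\bs M^C)\otimes_{\C W_G(C)}\C(\gen(C))\stackrel{\cong}{\longrightarrow}K_0^G(M)_\C\ .
\end{equation}
By definition, the $[D](C)$ are the components of the preimage of $[D]$.

The group $W_G(C)$ acts freely on $\gen(C)$. We may therefore identify the summand for $C$ with the space of $W_G(C)$-equivariant functions $A:\gen(C)\to H_{ev}(Z_G(C)\bs M^C)$, by
\begin{equation}\label{norm}
A\longmapsto\sum_{g\in W_G(C)\bs\gen(C)}A(g)\otimes\delta_g\ .
\end{equation}
As $(C)$ varies, the elements $g$ in these sums represent each conjugacy class of finite order exactly once. We fix such representatives and write $\sum_{(g)}$ for the sum over them. With
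$$\lambda_g(a):=\ch_C^M(a\otimes\delta_g)\ ,$$
the isomorphism (\ref{lueck}) becomes $(a_g)\mapsto\sum_{(g)}\lambda_g(a_g)$.

\begin{lem}\label{gens}
For every $a\in H_{ev}(Z\bs M^g)$ there is a linear combination $z$ of cycles such that $[z]=\lambda_g(a)$, $u_g(z)=a$, and $u_h(z)=0$ whenever $h$ is not conjugate to $g$.
\end{lem}
\begin{proof}
The stable Hurewicz map is a rational isomorphism \cite{Ser}. By the Pontrjagin--Thom construction, the homology of any space is thus spanned by images of fundamental classes of closed stably framed manifolds. We may assume that $a$ comes from such a manifold $X\to EG\times_ZM^g$ of even dimension. This gives a principal $Z$-bundle $\tilde X\to X$ and a $Z$-map $f:\tilde X\to M^g$, which we make smooth by an equivariant homotopy. The manifold $X$ is spin and $\Ah(X)$ is cohomologous to $1$, so $\ch[D_X]=[X]$ by the index theorem.

Let $\phi:C\to U(1)$ be a character. Let the second factor of $Z\times C$ act trivially on $\tilde X$ and by $\phi$ on its spinor bundle. Induction gives a cycle $z_\phi$ with manifold and map
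$$P:=G\times_{Z\times C}\tilde X\ ,\qquad [k,x]\mapsto kf(x)\ .$$
By the definition of $\ch_C^M$ and naturality, $[z_\phi]=\ch_C^M(a\otimes\phi)$. Write $\delta_g=\sum_\phi c_\phi\phi$ and set $z:=\sum_\phi c_\phi z_\phi$. Then $[z]=\lambda_g(a)$.

The manifold $P$ is a disjoint union of sheets $P_k\cong C\bs\tilde X$, indexed by $kZ\in G/Z$. Every point of $P_k$ has stabilizer $kCk^{-1}$. An element $h$ of this group acts on the Dirac bundle of $z_\phi$ over $P_k$ by the scalar $\phi(k^{-1}hk)$. By (\ref{mult}), its fixed point form there is $\phi(k^{-1}hk)\Ah(P_k)$. Summing with the coefficients $c_\phi$ gives
$$\delta_g(k^{-1}hk)\,\Ah(P_k)\ .$$
If $h$ is not conjugate to $g$, this vanishes on every fixed sheet. If $h=g$, only $P_1$ remains. The group $Z/C$ acts freely on $P_1$ with quotient $X$, so
$$\langle\omega,u_g(z)\rangle=\int_X\Ah(X)\wedge f^*\omega=\langle\omega,a\rangle\ .$$
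\end{proof}

\section{The components of a Dirac class}

\subsection{A free $G$-manifold}

\begin{lem}\label{eta}
There are an open set $B\subseteq\R^{2m}$, a principal $G$-bundle $\tilde B\to B$, and a closed $G$-invariant $2m$-form $\eta$ on $\tilde B\times M$ with $G$-compact support, such that
$$\int_{\tilde B\times\{x\}}\eta=1\qquad\text{for all }x\in M\ .$$
\end{lem}
\begin{proof}
Take the $(n+2)$-skeleton of a countable simplicial complex of type $K(G,1)$. The mapping telescope of an exhaustion by finite subcomplexes has the same homotopy type, and it is locally finite and finite-dimensional. It therefore embeds as a closed subpolyhedron in some $\R^{2m}$. Let $B$ be an open regular neighbourhood. Its universal covering $\tilde B$ is an $n$-connected principal $G$-bundle with an invariant orientation.

Consider the Leray spectral sequence with compact supports of $\pi:\tilde B\times_GM\to G\bs M$,
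$$E_2^{p,q}=H^p(G\bs M,R^q\pi_!\C)\Longrightarrow H_c^{p+q}(\tilde B\times_GM)\ .$$
The stalk of $R^q\pi_!\C$ at $Gx$ is $H_c^q(\tilde B)^{G_x}\cong H_{2m-q}(\tilde B)^{G_x}$. Hence this sheaf vanishes for $2m-n\le q<2m$, and integration over $\tilde B$ identifies it with the constant sheaf $\C$ for $q=2m$. The group $E_2^{r,2m-r+1}$ is thus zero for $2\le r\le n$. It is also zero for $r>n=\dim(G\bs M)$. So the section $1\in E_2^{0,2m}$ survives, and it comes from a class in $H_c^{2m}(\tilde B\times_GM)$. Let $\eta$ be an invariant form with $G$-compact support representing this class.
\end{proof}

We give $B$ a complete metric and the spin structure coming from $\R^{2m}$. Then $\tilde B$ is a Dirac $G$-manifold. Since $TB$ is trivial, $\Ah(B)-1$ is exact.

\subsection{Invariance of the fixed point classes}

\begin{prop}\label{inv}
If a linear combination $z$ of cycles satisfies $[z]=0$, then $u_g(z)=0$ for every $g$ of finite order.
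\end{prop}
\begin{proof}
For a Dirac $G$-manifold $P$, let $Z\times C$ act on $\tilde B\times P$ by
$$(k,c)(b,p):=(kb,kcp)\ ,$$
and in the same way on the product Dirac bundle. The factor $Z$ acts freely and properly. Hence $Q_P:=\tilde B\times_ZP$ is a Dirac $C$-manifold. As $Z$ acts freely on $\tilde B$, we have $[b,gp]=[b,p]$ only if $gp=p$. Thus
$$Q_P^g=\tilde B\times_ZP^g\ .$$
Restriction along $Z\times C\to G$, the product with $[D_{\tilde B}]$, and induction along the projection $Z\times C\to C$ define
$$\Phi_P:K_0^G(P)\to K_0^{Z\times C}(P)\to K_0^{Z\times C}(\tilde B\times P)\cong K_0^C(Q_P)\ .$$
For a cycle $(P,f)$, the map $Q_f:Q_P\to Q_M$ induced by $\id\times f$ is proper. By Subsection \ref{khom},
\begin{equation}\label{nat}
\Phi_M(f_*[D_P])=(Q_f)_*[D_{Q_P}]\ .
\end{equation}

Let $\omega\in\Omega^{ev}(M^g)^Z$ be closed. The support of $\eta$ is proper over $M$, and $Z\bs M^g$ is compact. So $\eta\wedge\omega$ defines a closed even form with compact support on $Q_M^g$. By Lemma \ref{open} there is $\theta\in K_C^0(Q_M)_\C$ with $\ch(g,\theta)=[\eta\wedge\omega]$. For every cycle $(P,f)$ we obtain
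\begin{align*}
\langle\theta,\Phi_M(f_*[D_P])\rangle(g)
&=\langle Q_f^*\theta,[D_{Q_P}]\rangle(g)\\
&=\int_{\tilde B\times_ZP^g}\Ah(\tilde B)\wedge\hat U_P(g)\wedge(\id\times f)^*\eta\wedge f^*\omega\\
&=\int_{\tilde B\times P^g}(\id\times f)^*\eta\wedge\kappa\,\hat U_P(g)\wedge f^*\omega\\
&=\frac1{|C|}\,\langle\omega,u_g(P,f)\rangle\ .
\end{align*}
The first equality is (\ref{nat}), and the second is Lemma \ref{open} together with (\ref{mult}). For the third we drop $\Ah(\tilde B)$ by Stokes' theorem and then unfold the integral using $\kappa$. For the fourth we integrate over $\tilde B$ and use Lemma \ref{eta} and (\ref{int}).

The class $\theta$ does not depend on the cycle. Hence $\langle\omega,u_g(z)\rangle=|C|\,\langle\theta,\Phi_M[z]\rangle(g)=0$, and $\omega$ was arbitrary.
\end{proof}

\subsection{The formula for the components}

\begin{theorem}\label{main}
In $K_0^G(M)_\C$ we have
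$$[D]=\sum_{(g)}\lambda_g([\hat U(g)])\ .$$
Equivalently, under (\ref{norm}) the component $[D](C)$ is the function $[\hat U]:g\mapsto[\hat U(g)]$ on $\gen(C)$.
\end{theorem}
\begin{proof}
By (\ref{lueck}) we can write $[D]$ as a finite sum $\sum_{(g)}\lambda_g(a_g)$. Choose $z_g$ for $a_g$ as in Lemma \ref{gens}. Then $z:=(M,\id)-\sum_{(g)}z_g$ satisfies $[z]=0$. Proposition \ref{inv} gives
$$0=u_g(z)=[\hat U(g)]-a_g\ .$$
The function $[\hat U]$ is $W_G(C)$-equivariant by the naturality of the fixed point forms, so the second formulation follows.
\end{proof}

The conventions (\ref{int}) and (\ref{norm}) are left implicit in \cite{Bu}. The trivial line over a point, with $G=S_3$, shows why they are needed. For $g=1$ the class $\lambda_g(1)$ is the regular representation, so the point must have weight $1/6$. For a $3$-cycle $g$ it is the characteristic function of the set of both $3$-cycles, so (\ref{norm}) must contain one term for each Weyl group orbit.

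\section{Assembly and the index formula}

\subsection{The index of the quotient operator}

Let $\rho$ be a unitary representation of $G$ on a finite-dimensional space $V_\rho$. Choose a real function $\chi\in C_c^\infty(M)$ with $\sum_{k\in G}(k\chi)^2=1$. It defines the projection $p:=\sum_k\chi\,(k\chi)\,k$ in $C_0(M)\rtimes G$. Kasparov's descent, followed by the product with $[p]$, is the assembly map $K_0^G(M)\to K_0(C^*(G))$ for the maximal group $C^*$-algebra. Composing it with the map induced by $\rho$ gives
$$\ind_\rho:K_0^G(M)\to\Z\ .$$
This map is independent of $\chi$. It is natural in $M$, because $\chi$ can be pulled back.

Let $D_\rho:=D\otimes1$ act on $H:=L^2(M,F)\otimes V_\rho$, which carries the diagonal $G$-action. Let $\bar H$ be the Hilbert space of invariant, locally square integrable sections $s$ of $F\otimes V_\rho$, with norm $\|\chi s\|$. On $\bar H$ the same differential operator defines the orbifold Dirac operator $\bar D_\rho$. Since $G\bs M$ is compact, it is essentially selfadjoint with compact resolvent. Indices of odd selfadjoint operators are superdimensions of kernels.

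\begin{theorem}\label{orbi}
We have $\ind_\rho([D])=\ind(\bar D_\rho)$.
\end{theorem}
\begin{proof}
Put $T:=\psi(D_\rho)$, with $\psi$ as in (\ref{psi}). Descent replaces $L^2(M,F)$ by $L^2(M,F)\otimes C^*(G)$, and tensoring over $C^*(G)$ with $V_\rho$ yields the Fredholm module $(H,T)$ over $C_0(M)\rtimes G$. So $\ind_\rho([D])$ is the index of $pTp$ on $pH$.

For compactly supported $u\in H$ put $\Sigma u:=\sum_kku\in\bar H$. The map $\Sigma$ is bounded on sections supported in a fixed compact set. The isometry $L:\bar H\to H$, $s\mapsto\chi s$, satisfies $L^*=\Sigma\chi$ and $LL^*=p$. We must therefore compute the index of $L^*TL$.

If $u$ is smooth with compact support, then so is $e^{itD_\rho}u$, locally uniformly in $t$. The section $\Sigma e^{itD_\rho}u$ solves the wave equation of $\bar D_\rho$, so it equals $e^{it\bar D_\rho}\Sigma u$. By (\ref{psi}) and continuity, $\Sigma T=\psi(\bar D_\rho)\Sigma$ on all compactly supported sections in $H$. Since $\Sigma\chi L=1$, we get
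$$L^*TL=\Sigma T\chi L+\Sigma[\chi,T]L=\psi(\bar D_\rho)+\Sigma[\chi,T]L\ .$$
The commutator $[\chi,T]$ is compact, and its range is supported in a fixed compact set. Hence the last term is compact. Finally, $\psi$ vanishes only at $0$, so $\psi(\bar D_\rho)$ and $\bar D_\rho$ have the same kernel.
\end{proof}

\subsection{The orbifold index formula}

\begin{kor}
$$\ind(\bar D_\rho)=\ind_\rho([D])=\sum_{(g)}\frac{\tr\rho(g)}{\ord(g)}\int_{Z_G(g)\bs M^g}\hat U_M(g)\ .$$
\end{kor}
\begin{proof}
Consider the cycle $z_\phi$ from the proof of Lemma \ref{gens}. After twisting by $V_\rho$, its $G$-invariant sections are the spinors on $X$ with values in a flat bundle with fibre $(\phi\otimes V_\rho)^C$. Theorem \ref{orbi} for this cycle and the index theorem on $X$ give
$$\ind_\rho([z_\phi])=\langle1,a\rangle\,\frac1{|C|}\sum_{c\in C}\phi(c)\tr\rho(c)\ .$$
By linearity in $\phi$ and $a$ we have $\ind_\rho(\lambda_g(a))=\langle1,a\rangle\tr\rho(g)/\ord(g)$. Now apply Theorem \ref{main}.
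\end{proof}

Grouping the elements $g$ by the subgroups they generate gives \cite[Cor.~2.4]{Bu}. Twisting $F$ by an equivariant vector bundle gives \cite[Thm.~2.7]{Bu}.

\end{document}
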